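\documentclass[prl,aps,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\A}{{\cal A}}
\newcommand{\I}{{\cal I}}
\newcommand{\M}{{\cal M}}
\newcommand{\V}{{\cal V}}

\begin{document}
\title{The Regge poles behind the scaling Pomeron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We relate the scaling of elastic $pp$ cross-sections at the LHC to singularities in the complex angular momentum plane. The Froissart-Gribov partial waves are derived for a general scaling function and both signatures. For the scaling Pomeron of Peschanski and Giraud, the poles found at fractional values of $l$ cancel exactly. These values reappear when scaling is described by $N$ Regge poles on a finite energy range. We obtain the exact exponential rate of the smallest possible error, and prove that descriptions of comparable accuracy must have poles converging to each fractional value. Poles confined to a left half-plane give only the rate $(\ln N)^{-N}$. Explicit moving trajectories, with an error bound valid at LHC energies, are given by the zeros of Charlier polynomials.
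\end{abstract}
\maketitle

\subsection{1. Scaling amplitudes for elastic $pp$ scattering}

Baldenegro, Royon and Stasto \cite{BRS} observed that the TOTEM cross-sections between $2.76$ and $13$ TeV fall on one curve in the dip-bump region, when $s^{-\alpha}d\sigma/dt$ is plotted against $t\,s^{\gamma/2}$. The exponents are $\alpha=0.305$ and $\gamma=0.1806$. With $d\sigma/dt=|\A|^2/s^2$, Peschanski and Giraud \cite{PG} combined this law with the Regge phase in the form
\begin{equation}
\A(s,t)=\sigma^{l_0}F(t\sigma^{\delta}),\qquad \sigma=e^{-i\pi/2}s ,
\label{scaling}
\end{equation}
where $l_0=1+\alpha/2$ and $\delta=\gamma/2$. We write
\begin{equation}
F(\tau)=\sum_{n\ge0}F_n\tau^n,\quad l_n=l_0+n\delta,\quad \lambda=\frac{l-l_0}{\delta}.
\end{equation}
The real parts of the $F_n$ carry positive signature and their imaginary parts negative signature. Ref.~\cite{PG} considers
\begin{equation}
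F(\tau)=N_1e^{B_1\tau}-e^{i\varphi}N_2e^{B_2\tau}
\label{twoexp}
\end{equation}
and identifies the $t$-channel partial wave with
\begin{equation}
\sum_{n\ge0}\frac{F_nt^n}{\lambda-n}\ ,
\label{PGwave}
\end{equation}
which has a pole at each fractional value $l_n$. It leaves open how scaling is connected with ordinary Regge singularities.

Later work has used scaling and crossing to extract an Odderon \cite{VGPR,Pra}, without addressing this question. The classical results of Ref.~\cite{AKM} concern asymptotic scaling in $t\ln^2s$, not a power law.

We treat the question for general $F$, in two settings. In Section 2 scaling is taken to hold up to infinite energy, as in Ref.~\cite{PG}. In Sections 3 and 4 it is only required on a finite range.

\subsection{2. The $t$-channel partial waves}

We neglect spin and read $s$ as the crossing-symmetric variable $(s-u)/2$. For $t<0$ the $t$-channel cosine then has modulus $s/\kappa$, with $\kappa=(4m^2-t)/2$. For either signature, the absorptive part of Eq.~\eqref{scaling} is $s^{l_0}H(ts^\delta)$, where $H(\tau)=\sum H_n\tau^n$ and
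\begin{equation}
H_n^+=-{\rm Re}F_n\,\sin\frac{\pi l_n}2,\quad
H_n^-={\rm Im}F_n\,\cos\frac{\pi l_n}2 .
\end{equation}
The continuation of the partial waves to complex $l$ is the Froissart-Gribov integral \cite{Collins},
\begin{equation}
a(l,t)=\frac{2}{\pi\kappa}\int_{s_0}^\infty ds\;Q_l(s/\kappa)\,s^{l_0}H(ts^\delta).
\label{FG}
\end{equation}
We take $s_0>\kappa$. The omitted low energies can only add the poles of $Q_l$ at negative integers. Insert the expansion of $Q_l(z)$ in powers of $1/z$. This gives
\begin{align}
a(l,t)&=\sum_{k\ge0}\frac{\Gamma(l+1+2k)\,(\kappa/2)^{l+2k}}{\sqrt\pi\,k!\,\Gamma(l+\frac32+k)}\;b(l+2k,t),\nonumber\\
b(l,t)&=\int_{s_0}^\infty ds\;s^{l_0-l-1}H(ts^\delta).
\label{series}
\end{align}
The series converges like $(\kappa/s_0)^{2k}$, up to powers of $k$, locally uniformly in $l$.

\medskip\noindent{\bf Theorem 1.} {\it Let $H$ be entire and polynomially bounded on the negative axis, and put $u_0=s_0^\delta$. For $t<0$,
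\begin{align}
\delta\, b(l,t)&=\sum_{n\ge0}\frac{H_nt^nu_0^{\,n-\lambda}}{\lambda-n}+(-t)^\lambda{\cal H}(\lambda),\label{exact}\\
{\cal H}(\lambda)&=\int_1^\infty\frac{H(-x)}{x^{\lambda+1}}\,dx-\sum_{n\ge0}\frac{(-1)^nH_n}{\lambda-n}.\label{calH}
\end{align}
The poles of the two sums cancel. The singularities of $b$ are those of the integral in Eq.~\eqref{calH}, so they do not move with $t$. If $H(-x)$ decreases faster than any power, then $b(l,t)$ and $a(l,t)/\Gamma(l+1)$ are entire in $l$.}
\medskip

Indeed, the substitution $x=-ts^\delta$ gives
$$\delta\,b=(-t)^\lambda\int_{x_0}^\infty x^{-\lambda-1}H(-x)\,dx,\qquad x_0=-tu_0 .$$
Split the integral at $x=1$ and integrate the finite part term by term. Its $n$th term is $(-1)^nH_n(x_0^{n-\lambda}-1)/(\lambda-n)$, which is entire. This proves the statements on $b$, and Eq.~\eqref{series} gives the one on $a$.

For Eq.~\eqref{twoexp}, $H$ is a combination of exponentials $e^{B'\tau}$, with $B'=B_{1,2}\,e^{\pm i\pi\delta/2}$ and ${\rm Re}\,B'>0$. Each contributes
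\begin{equation}
\delta\,b(l,t)=(-B't)^\lambda\,\Gamma(-\lambda,-B'tu_0),
\end{equation}
an upper incomplete Gamma function, entire in $\lambda$. The scaling Pomeron thus has no Regge singularity at all for $t<0$.

Up to signature factors and with $u_0=1$, Eq.~\eqref{PGwave} is the first term of Eq.~\eqref{exact}. Its residues do add up to the amplitude, as Ref.~\cite{PG} states. But that term continues minus the Mellin integral over $0<s<s_0$, and is not the partial wave. The cancellation resembles the known disappearance of the multi-Pomeron singularities beyond $l=1$ when a supercritical Pomeron is resummed \cite{Cardy}.

\subsection{3. Regge poles and scaling on a finite energy range}

Since $\alpha>0$, the Froissart bound \cite{Froissart} prevents scaling from lasting forever. What is observed is scaling on a range $s_1\le s\le s_2$, so we ask which Regge poles reproduce it there.

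At fixed $t$, a {\it model of order $N$} is a sum
\begin{equation}
\A_N=\sum_i\sigma^{J_i}P_i(\ln\sigma),\quad \sum_i(1+\deg P_i)\le N .
\label{model}
\end{equation}
The pole positions $J_i$ and the polynomials $P_i$ are complex and arbitrary. Multiple poles are allowed and no signature is imposed. The error of the model is
\begin{equation}
E=\max_{s_1\le s\le s_2}s^{-l_0}\,|\A-\A_N| ,
\end{equation}
and $E_N$ is its infimum over all models of order $N$.

We assume that no $F_n$ vanishes and that, for some $\beta>0$,
\begin{equation}
\big[(n!)^\beta|F_n|\big]^{1/n}\to B,\qquad 0<B<\infty .
\label{hyp}
\end{equation}
This holds with $\beta=1$ for Eq.~\eqref{twoexp}, when $B_1\ne B_2$ and $e^{i\varphi}$ is not real. It holds with $\beta=2$ for the black disk profile $J_1(\sqrt{-\tau})/\sqrt{-\tau}$.

\medskip\noindent{\bf Theorem 2.} {\it Fix $t<0$ and let $N\to\infty$.

(a) The smallest error is
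\begin{equation}
E_N=|F_Nt^N|\left(\frac{s_2^{\delta/2}-s_1^{\delta/2}}{4}\right)^{2N}e^{o(N)} .
\label{law}
\end{equation}
This rate is attained by simple poles with intercepts $l_0,\dots,l_{N-1}$, whose trajectories and residues are holomorphic in any prescribed disk $|t|<T$.

(b) Take any sequence of models of order $N$ with errors at most $C^N|F_N|$, for some constant $C$. For each fixed $k\ge0$, the model of order $N$ has a pole at distance $O(N^{-3})$ from $l_k$.

(c) If the poles are confined to a fixed half-plane ${\rm Re}\,l\le l_*$, the smallest error is
\begin{equation}
E_N^*=(\ln N)^{-N}e^{O(N)} .
\label{half}
\end{equation}}

The proof is in Appendices A to C. The bracket in Eq.~\eqref{law} is universal: it does not depend on the scaling function.

Part (b) gives the fractional values their meaning. They are not singularities of the partial wave, but every sufficiently accurate Regge description is driven to them, whatever its starting ansatz.

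The motion of the poles matters. Freezing them at $l_0,\dots,l_{N-1}$, with free residues, gives the smallest error
\begin{equation}
|F_Nt^N|\left(\frac{s_2^{\delta}-s_1^{\delta}}{4}\right)^{N}e^{o(N)} .
\label{frozen}
\end{equation}
On the TOTEM range, Eq.~\eqref{law} improves on this by a factor of about $57$ per pole.

With $l_*=1$, part (c) measures the cost of keeping every pole in the region allowed by the Froissart bound. The quantity $\ln(1/E)$ then grows like $N\ln\ln N$ instead of $\beta N\ln N$.

Theorem 2 concerns effective poles on a finite range. It does not cover Regge cuts, and it does not determine the singularities of the true amplitude at asymptotic energies.

Eq.~\eqref{model} is an exponential sum in $\ln s$. Approximation by such sums is a classical subject, in which Hankel matrices are a standard tool \cite{Braess}. Eq.~\eqref{law} is analogous to the exact rates known in rational approximation \cite{GR}. We have not found Theorem 2 in that literature.

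\subsection{4. Explicit trajectories at LHC energies}

For each component of Eq.~\eqref{twoexp}, a few poles suffice and can be written down. From now on the energy unit is chosen so that $s_1s_2=1$, which rescales the slopes. For a component of slope $B$, put
$$x=Bt,\qquad \zeta=\delta\ln\sigma,\qquad \psi(\zeta)=\exp(xe^\zeta),$$
and consider the Charlier polynomial
\begin{equation}
p_N(z)=\sum_{k=0}^N\binom Nk(-x)^{N-k}z(z-1)\cdots(z-k+1).
\end{equation}
Let $\psi_N$ be the solution of $p_N(\partial_\zeta)\psi_N=0$ whose first $N$ Taylor coefficients at $\zeta=0$ are those of $\psi$. Then $\sigma^{l_0}\psi_N$ is a model of order $N$, with the same signature as $\sigma^{l_0}\psi$. Its trajectories are
\begin{equation}
J_i(t)=l_0+\delta z_i,\qquad p_N(z_i)=0 ,
\end{equation}
and its intercepts are exactly $l_0,\dots,l_{N-1}$. This adapts a method used with Hermite polynomials in Ref.~\cite{DP}.

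For $N=1$ one gets a linear Pomeron, of intercept $1+\alpha/2$ and slope $\gamma B/2$. For $N=2$,
\begin{equation}
J_\pm(t)=l_0+\delta\Big(Bt+\tfrac12\pm\sqrt{Bt+\tfrac14}\Big),
\end{equation}
a pair which becomes complex conjugate for $t<-1/(4B)$.

Appendix D shows that, for all $N$ and $|\zeta|\le r$,
\begin{equation}
\Big|\frac{\psi_N}{\psi}-1\Big|\le\frac{N!}{(2N)!}\big[|x|\,r(e^r-1)\big]^Ne^{\Omega r+|x|(e^r-1-r)},
\label{bound}
\end{equation}
where $\Omega=N-1+2\sqrt{(N-1)|x|}$.

Between $2.76$ and $13$ TeV one may take $r=0.2$. The larger slope of the dip-bump fit \cite{VGPR} is about $5.4\ {\rm GeV}^{-2}$, or $7.5\ {\rm GeV}^{-2}$ in our unit. Hence $|x|\le8$ covers $|t|\le1\ {\rm GeV}^2$. Eq.~\eqref{bound} then limits the relative error on each component to $5\times10^{-2}$, $3.3\times10^{-3}$ and $1.5\times10^{-4}$, for $N=2,3,4$. These numbers are evaluations of the bound; no fit has been performed.

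\subsection{Highlights}

$\bullet$ An exactly scaling amplitude has no moving Regge singularity. For the scaling Pomeron, the fractional poles cancel in the Froissart-Gribov partial wave.

$\bullet$ On a finite range, the best accuracy of $N$ Regge poles obeys the universal law \eqref{law}. Comparable accuracy forces poles to the fractional values, and is impossible with poles in a fixed left half-plane.

$\bullet$ At LHC energies, three explicit trajectories per component reproduce that component to better than $0.4\%$.

\subsection{Appendix A: Three lemmas}

Put $u=s^\delta=e^y$, so that $|y|\le h=\frac\delta2\ln(s_2/s_1)$. Then $\A/\sigma^{l_0}$ equals
$$f(u)=\sum_nf_nu^n,\qquad f_n=F_n\,(te^{-i\pi\delta/2})^n .$$
After the same division, a model of order $N$ is a solution $g$ of $p(\partial_y)g=0$, with $p$ monic of degree $N$. The roots $z_j$ of $p$ give the poles $l_0+\delta z_j$. If there are fewer than $N$ poles, we add roots at $-1$.

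Let $I=[e^{-h/2},e^{h/2}]$ and $c=|I|/4$. This $c$ is the bracket in Eq.~\eqref{law}. Constants $C$ never depend on $N$ or on the model.

We use pairs $N<M$ tending to infinity with $(M-N)\ln N/N\to\eta$, for a fixed $\eta>0$. By Eq.~\eqref{hyp},
\begin{equation}
M-N=o(N),\qquad |f_M/f_N|=e^{-\beta\eta N+o(N)} .
\label{pairs}
\end{equation}

\noindent{\bf Lemma 1.} {\it For fixed $K>0$, let
$$G(n,j)=|f_n/f_j|\,\tbinom nj^2K^{n-j}.$$
Then $\max_{j\le n}G(n,j)\le e^{o(n)}$, and $\sum_{n\ge M}\sum_{j\le N}G(n,j)$ tends to zero exponentially in $N$. Both statements are uniform for $|t|\le T$.}

\medskip\noindent{\it Proof.} $G$ increases with $|t|$, so take $|t|=T$. Let $i=n-j\ge1$. Eq.~\eqref{hyp} and the bounds $n!/j!\ge(n/e)^i$, $\binom nj\le(en/i)^i$ give, uniformly in $j$,
$$G(n,j)\le e^{o(n)}\,(Cn^{2-\beta}/i^2)^i .$$
For $i\le n^{1-\beta/4}$ this is at most $e^{o(n)}$. For larger $i$ it is at most $e^{o(n)}(Cn^{-\beta/2})^i$. In the double sum, $i\ge\eta n/(2\ln n)$ when $N$ is large, so that $G\le e^{-\beta\eta n/4+o(n)}$. $\square$

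\medskip\noindent{\bf Lemma 2.} {\it Take an interval of the positive axis, of length $4c'$ and right end $R$. Let $L_j(\phi)$, $j<M$, be the coefficient of $v^j$ in the polynomial interpolating $\phi$ at its $M$ Chebyshev nodes. Then $L_j(v^n)=\delta_{jn}$ for $n<M$, and}
\begin{align}
|L_j(v^n)|&\le\tbinom nj(2R)^{n-j}\qquad(n\ge M),\nonumber\\
\|L_j\|&\le c'^{\,1-M}\tbinom{M-1}jR^{M-1-j}.\nonumber
\end{align}

\noindent{\it Proof.} Newton's interpolation formula bounds $|L_j(v^n)|$ by $\sum_k\binom nk\binom kjR^{n-j}$, which gives the first inequality. The monic Chebyshev polynomial $\omega$ obeys $|\omega'|\ge Mc'^{\,M-1}$ at its zeros. Lagrange's formula then gives the second. $\square$

\medskip\noindent{\bf Lemma 3.} {\it For $n\ge N$ and $|y|\le h$,
$$u^n=P_n(u)+\sum_{k<N}q_k(n)\,u^k\ln u+\rho_n(u),$$
where $P_n$ is a polynomial of degree less than $N$ and}
\begin{align}
|q_k(n)|&\le\tbinom nk^2(8e^h)^{n-k},\nonumber\\
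|\rho_n|&\le(4N+2)\,\tbinom nN^2e^{h(n-N+1)}\,c^{2N}.\nonumber
\end{align}

\noindent{\it Proof.} We use the Harish-Chandra-Itzykson-Zuber formula \cite{HCIZ}. For $\mu,Y\in\mathbb R^d$, also viewed as diagonal matrices,
\begin{align}
\det(e^{\mu_iY_j})&=\frac{\Delta(\mu)\Delta(Y)}{\prod_{k<d}k!}\;\I(\mu;Y),\nonumber\\
\I(\mu;Y)&=\int_{U(d)}e^{{\rm tr}(\mu UYU^\dagger)}dU .\nonumber
\end{align}
Here $\Delta$ is the Vandermonde determinant and $dU$ the normalized Haar measure. The function $\I$ is positive, and is symmetric and convex in $\mu$; Ref.~\cite{Sra} uses this convexity in a similar way. If all $|Y_j|\le h$, then $|\partial\ln\I/\partial\mu_i|\le h$, because the diagonal entries of $UYU^\dagger$ lie in $[-h,h]$.

Choose $Y_1,\dots,Y_{2N}$ so that the $e^{Y_j/2}$ are the Chebyshev nodes of $I$. Interpolate $e^{ny}$ at these points by a combination of $2N$ exponentials $e^{\mu_iy}$. By Cramer's rule, the coefficient of $e^{\mu_iy}$ is
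\begin{equation}
\frac{\I(\mu|_{\mu_i\to n};Y)}{\I(\mu;Y)}\prod_{j\ne i}\frac{n-\mu_j}{\mu_i-\mu_j},
\label{coef}
\end{equation}
and the remainder at $y$ is
\begin{equation}
\frac{\prod_i(n-\mu_i)\prod_j(y-Y_j)}{(2N)!}\;\frac{\I(\mu,n;Y,y)}{\I(\mu;Y)} .
\label{rem}
\end{equation}
Since $\I>0$, the problem remains nonsingular when exponents merge.

Take the exponents $k$ and $k+\epsilon$, $0\le k<N$, and let $\epsilon\to0$. Then $\mu=(0,0,1,1,\dots,N-1,N-1)$. The number $q_k(n)$ is the limit of $\epsilon$ times the coefficient of $e^{(k+\epsilon)y}$. By Eq.~\eqref{coef},
$$|q_k(n)|\le e^{h(n-k)}(n-k)\Big[\tbinom nk\tbinom{n-k-1}{N-1-k}\Big]^2,$$
which implies the first bound.

For the remainder, compare with
$$\mu'=(-\tfrac14,\tfrac14,\tfrac34,\dots,N-\tfrac34),\qquad n'=N-\tfrac14 .$$
This is polynomial interpolation in $e^{y/2}$. Its remainder is $e^{-y/4}\omega(e^{y/2})$, with $\omega$ the monic Chebyshev polynomial of degree $2N$ on $I$. It is therefore at most $2e^{h/4}c^{2N}$. We bound the ratio of the two expressions \eqref{rem} in three steps.

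First, the products over exponents are in the ratio
$$4^N\,N!^2\tbinom nN^2/(2N)!\le(2N+1)\tbinom nN^2 .$$

Second, $\mu$ is the average of $\mu'$ and of a permutation of $\mu'$. Convexity and the derivative bound give
$$\I(\mu,n;Y,y)\le e^{h(n-n')}\,\I(\mu',n';Y,y).$$

Third, let $\mu''$ be $\mu'$ with its two end entries replaced by $0$ and $N-1$. Then $\mu''=\frac34\mu+\frac14\tilde\mu$, where $\tilde\mu$ is obtained from $\mu$ by exchanging each adjacent pair $(k,k+1)$. Hence
$$\I(\mu';Y)\le e^{h/2}\I(\mu'';Y)\le e^{h/2}\I(\mu;Y).$$
Multiplying these bounds proves the estimate on $\rho_n$. $\square$

\subsection{Appendix B: Proof of Eqs.~\eqref{law} and \eqref{frozen}}

{\it Lower bound.} Use Lemma 2 on $I$ with $M$ nodes. Fix square roots of the $f_j$. To a function $\phi(u)$ associate the matrix
$$\M_{jk}[\phi]=\frac{(L_j\otimes L_k)\,\phi(vv')}{\sqrt{f_j}\sqrt{f_k}},\qquad 0\le j,k\le N .$$
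Let $g$ be a model of order $N$ with error $E$. The kernel $g(vv')$ is a sum of at most $N$ products of a function of $v$ and a function of $v'$. So $\M[g]$ is singular.

For $f$, the terms $n<M$ give the identity matrix. By Lemmas 1 and 2, the other terms give
$$\|\M[f]-1\|\le\sum_{n\ge M}\sum_{j\le N}|f_n/f_j|\,|L_j(v^n)|^2\to0 .$$
Thus $\|\M[f-g]\|\ge\frac12$ for large $N$. On the other hand $vv'\in[e^{-h},e^h]$, so the same lemmas give
$$\|\M[f-g]\|\le E\sum_{j\le N}\frac{\|L_j\|^2}{|f_j|}\le\frac{E\,e^{o(N)}}{c^{2M}\,|f_{M-1}|}.$$
By Eq.~\eqref{pairs}, $E_N\ge|f_N|\,c^{2N}e^{-\beta\eta N-o(N)}$. Since $\eta$ is arbitrary, this is the lower bound in Eq.~\eqref{law}.

{\it Upper bound.} We construct a model of order $M$. The poles are encoded in numbers $r_0,\dots,r_{N-1}$, which will obey a linear system. Put
\begin{align}
W(z)&=1+\sum_{k<N}\frac{r_k}{z-k},& \Pi(z)&=\prod_{k<M}(z-k),\nonumber\\
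V_k\phi(y)&=\int_h^ye^{k(y-y')}\phi(y')dy',& \V&=1+\sum_{k<N}r_kV_k .\nonumber
\end{align}
The polynomial $p=W\Pi$ is monic of degree $M$. We have $(\partial_y-k)V_k=1$, so that $\Pi(\partial_y)\V=p(\partial_y)$. Also $\|V_k\|\le2h$ in the maximum norm on $[-h,h]$.

Up to multiples of $u^k$, one has $V_ku^n=u^n/(n-k)$ for $n\ne k$, and $V_ku^k=u^k\ln u$. Therefore, modulo polynomials in $u$ of degree less than $M$,
$$\V f\equiv\sum_{k<N}r_kf_k\,u^k\ln u+\sum_{n\ge M}f_nW(n)\,u^n .$$
Apply Lemma 3 to each $u^n$, $n\ge M$. All the logarithms cancel if
\begin{equation}
r_k=-\sum_{n\ge M}\frac{f_n}{f_k}\,q_k(n)\,W(n),\qquad k<N .
\label{system}
\end{equation}
For $n\ge M$ we have $|W(n)-1|\le\|r\|_1=\sum|r_k|$. By Lemmas 1 and 3,
$$\varepsilon_N=\sum_{k<N}\sum_{n\ge M}|f_n/f_k|\,|q_k(n)|\to0 .$$
For large $N$, Eq.~\eqref{system} is thus a contraction in the norm $\|\cdot\|_1$. Its solution satisfies $\|r\|_1\le2\varepsilon_N$.

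With this choice, $\V f=P+\rho$, where $\deg P<M$ and $\rho=\sum_{n\ge M}f_nW(n)\rho_n$. Moreover $|W(n)|\le2$ and $\|\V^{-1}\|\le2$. The function $g=\V^{-1}P$ is smooth and obeys
$$p(\partial_y)g=\Pi(\partial_y)P=0,$$
so it is a model of order $M$. By Lemmas 1 and 3, for large $N$,
$$\|f-g\|=\|\V^{-1}\rho\|\le|f_N|\,c^{2N}=|f_M|\,c^{2M}e^{\beta\eta M+o(M)} .$$
Every large $M$ can be used, with $N=M-\lceil\eta M/\ln M\rceil$. Letting $\eta\to0$ slowly with $M$ proves Eq.~\eqref{law}.

The ratios $f_n/f_k$ in Eq.~\eqref{system} are proportional to $t^{n-k}$, and the contraction is uniform for $|t|\le T$. So $r$ and $g$ are holomorphic in $t$, with $r=0$ at $t=0$. On each circle $|z-k|=\frac12$, $k<M$, we have $|W-1|\le2\|r\|_1<1$. By Rouch\'e's theorem $p$ has exactly one root inside each. The poles are therefore simple, with holomorphic trajectories and residues, and their intercepts are the $l_k$. This completes part (a).

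{\it Frozen poles.} This is the classical problem of polynomial approximation on $[e^{-h},e^h]$, whose length we call $4c'$. By Lemma 1, Chebyshev interpolation has error at most
$$2c'^{\,N}\sum_{n\ge N}\tbinom nN|f_n|e^{h(n-N)}\le|f_N|\,c'^{\,N}e^{o(N)} .$$
Conversely, take $L_N$ on this interval with $M$ nodes. It annihilates polynomials of degree less than $N$, has norm at most $c'^{\,-N}e^{o(N)}$, and gives $L_N(f)=f_N(1+o(1))$. Eq.~\eqref{frozen} follows.

\subsection{Appendix C: Proof of Theorem 2(b) and (c)}

Let $g$ be a model of order $N$, with error $E$ and roots $z_j$. For a step $\xi\in[h/(2N),h/N]$, put
$$w_j=e^{\xi z_j},\quad x_n=e^{\xi n},\quad Q(w)=\prod_{j=1}^N\frac{w-w_j}{1+|w_j|}.$$
The moduli of the coefficients of $Q$ add up to at most one. If $S$ is the shift $y\to y+\xi$, then $Q(S)g=0$. Hence
$$Q(S)f=\sum_nf_nQ(x_n)\,u^n$$
has modulus at most $E$ for $-h\le y\le0$.

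Apply Lemma 2 on $[e^{-h},1]$ with $N$ nodes. We have $\|L_k\|\le C^N$, $|L_k(u^n)|\le3^n$ and $|Q(x_n)|\le e^{hn}$. With Eq.~\eqref{hyp}, uniformly in $\xi$,
\begin{equation}
|f_k\,Q(x_k)|\le C^N(E+|f_N|),\qquad 0\le k<N .
\label{key}
\end{equation}

{\it Part (c).} Suppose ${\rm Re}\,z_j\le z_*$; for the lower bound we may assume $z_*\ge0$. Choose $\xi=h/N$ and $k=\lfloor N/\ln N\rfloor$. For large $N$,
$$|x_k-w_j|\ge\xi(k-z_*),\qquad 1+|w_j|\le3,$$
so $|Q(x_k)|\ge(C\ln N)^{-N}$. Also $|f_k|\ge C^{-N}$, since $k!\le e^N$. The term $|f_N|\le C^NN^{-\beta N}$ in Eq.~\eqref{key} is negligible, and we get $E\ge(C\ln N)^{-N}$.

For the upper bound, place one pole of order $N$ at $z_*=(l_*-l_0)/\delta$. Take for its polynomial the Taylor polynomial of degree $N-1$ of $e^{-z_*y}f(e^y)$. Eq.~\eqref{hyp} implies $|f(u)|\le C\exp(C|u|^{1/\beta})$. So this function is at most $C^N$ on the complex circle $|y|=\beta\ln N$. Cauchy's estimate bounds the error on $[-h,h]$ by $(C/\ln N)^N$.

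{\it Part (b).} Let $\Lambda(d)=\max(0,-\ln d)$ and
$$\Sigma_n=\sum_j\Lambda(|x_n-w_j|).$$
For $0\le n<N$ we have $1\le x_n\le e^h$. Each factor of $Q(x_n)$ then has modulus at least $\min(1,|x_n-w_j|)/(2+e^h)$. When $E\le C^N|f_N|$, Eqs.~\eqref{key} and \eqref{hyp} give
\begin{equation}
\Sigma_n\ge\beta(N-n)\ln N-CN,\qquad 0\le n<N .
\label{pot}
\end{equation}

The $x_n$ are at least $\xi$ apart. Say that $w_j$ is {\it attached} to $n$ if $|w_j-x_n|<\xi/2$; a root is attached to at most one $n$. By Stirling's formula,
\begin{equation}
\sum_{i=1}^N\Lambda(i\xi/2)\le CN .
\label{stirling}
\end{equation}
Each root therefore contributes at most $CN$ to the sum of the $\Sigma_n$ over the indices having no attached root. That sum is at most $CN^2$.

Put $\theta=\min(\beta/10,1/4)$. By Eq.~\eqref{pot}, only $O(N/\ln N)$ indices $n\le(1-\theta)N$ can lack an attached root. Given $k$, we can thus select at least $(1-2\theta)N$ roots attached to distinct indices $n\ne k$.

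The root attached to $n$ lies at distance at least $|n-k|\xi/2$ from $x_k$. By Eq.~\eqref{stirling}, the selected roots contribute at most $CN$ to $\Sigma_k$. The others, at most $2\theta N$ in number, must contribute at least $\beta N\ln N-CN$. For large $N$ one of them satisfies $|x_k-w_j|\le N^{-4}$.

So for every step $\xi$ there are an index $j$ and an integer $\nu$ with
$$|\xi(z_j-k)-2\pi i\nu|\le2N^{-4}.$$
It remains to find a step with $\nu=0$. For a given $j$, a value $\nu\neq0$ requires $|\xi\,{\rm Im}z_j|\ge\pi$, with $\xi\,{\rm Im}z_j$ within $2N^{-4}$ of a multiple of $2\pi$. This happens on a fraction $O(N^{-4})$ of the interval of steps. The $N$ roots cannot cover the interval in this way. Some step thus has $\nu=0$, and then $|z_j-k|\le4/(hN^3)$. $\square$

\subsection{Appendix D: Proof of Eq.~\eqref{bound}}

With $\partial=\partial_\zeta$, one has
$$\partial(\partial-1)\cdots(\partial-k+1)\,\psi=(xe^\zeta)^k\psi ,$$
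so that $p_N(\partial)\psi=x^N(e^\zeta-1)^N\psi$. Since $\psi-\psi_N$ vanishes to order $N$ at the origin,
$$\psi(\zeta)-\psi_N(\zeta)=\int_0^\zeta{\cal G}(\zeta-\zeta')\,x^N(e^{\zeta'}-1)^N\psi(\zeta')\,d\zeta' .$$
Here ${\cal G}(\zeta)$ is the divided difference of $e^{z\zeta}$ at the roots of $p_N$, and the path is straight.

The Charlier recurrence is
$$p_{n+1}=(z-n-x)\,p_n-nx\,p_{n-1}.$$
The $z_i-x$ are thus the eigenvalues of the tridiagonal matrix with diagonal $0,\dots,N-1$ and off-diagonal entries $\sqrt{nx}$, $1\le n<N$. Its norm is at most $\Omega$. The integral formula for divided differences gives
$$|e^{-x\zeta}{\cal G}(\zeta)|\le\frac{|\zeta|^{N-1}}{(N-1)!}\,e^{\Omega|\zeta|}.$$
Along the path we also have
\begin{align}
|e^{x(\zeta-\zeta')}\psi(\zeta')/\psi(\zeta)|&\le e^{|x|(e^r-1-r)},\nonumber\\
|e^{\zeta'}-1|&\le|\zeta'|\,(e^r-1)/r .\nonumber
\end{align}
Finally,
$$\int_0^r\frac{(r-w)^{N-1}w^N}{(N-1)!}\,dw=\frac{N!\,r^{2N}}{(2N)!},$$
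and Eq.~\eqref{bound} follows. $\square$

\end{document}
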